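\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\EX}{\mathsf{EX}}
\newcommand{\EU}{\mathsf{EU}}
\newcommand{\EG}{\mathsf{EG}}
\newcommand{\AU}{\mathsf{AU}}
\newcommand{\UA}{\mathsf{UA}}
\newcommand{\UE}{\mathsf{UE}}
\newcommand{\Path}{\mathit{Path}}
\newcommand{\End}{\mathit{End}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\poly}{\mathrm{poly}}

\title{Synchronized CTL over One-Counter Automata:\\ A Short Proof and a Tight Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
CTL+Sync extends CTL with two Until operators, $UA$ and $UE$, whose deadline is shared by several paths. Almagor, Assa and Boker gave a non-elementary procedure for model checking CTL+Sync over One-Counter Automata (OCAs), and an $\mathsf{EXP}^{\mathsf{NEXP}}$ bound for the fragment CTL+UA. The latter rests on a periodicity theorem: above an exponential threshold, the truth of a formula is periodic in the counter, with an exponential period. Their proof is a long case analysis of computation trees.

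We give a short, self-contained proof of this theorem, by one pumping argument for path lengths and a constant number of quantifier eliminations per operator. The proof applies to the whole of CTL+Sync, and shows that model checking it over OCAs is $\PSPACE$-complete.
\end{abstract}

\section{Introduction}
Branching-time logics speak about all the computations of a system at once, but CTL cannot require that these computations do something \emph{at the same time}. Chatterjee and Doyen~\cite{CD16} introduced CTL+Sync for this purpose. Its formula $\psi_1\,UA\,\psi_2$ asks for a single $k$ such that all paths satisfy $\psi_1$ before step $k$ and $\psi_2$ at step $k$. The formula $\psi_1\,UE\,\psi_2$ asks for a single $k$ such that, for each earlier step, some path satisfies $\psi_1$ at that step and $\psi_2$ at step $k$.

Among infinite-state systems, a basic model is that of One-Counter Automata (OCAs), which have a finite control and a counter that can be tested for zero. G\"oller and Lohrey~\cite{GL13} showed that the truth of a CTL formula over an OCA is ultimately periodic in the counter, and that CTL model checking is $\PSPACE$-hard.

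Almagor, Assa and Boker~\cite{AAB23} brought the two together. They proved that CTL+Sync is decidable over OCAs, with a non-elementary bound. Their main result concerns CTL+UA, the fragment without $UE$: its formulas are periodic with threshold and period single exponential in the number of states and the nesting depth, and its model-checking problem is in $\mathsf{EXP}^{\mathsf{NEXP}}$. They left open the gap between this bound and $\PSPACE$.

In this work we give a simpler proof of these results, which also strengthens them. The exponential periodicity holds for all of CTL+Sync (Theorem~\ref{thm:periodicity}), and model checking the full logic is $\PSPACE$-complete (Theorem~\ref{thm:main}).

The two results of~\cite{AAB23} are proved there by different methods. Decidability comes from writing the Sync operators in Presburger Arithmetic. For the exponential bounds this is set aside. Instead, paths are put in a normal form due to Leroux and Sutre~\cite{LS20}, computation trees are divided into segments according to the slopes of cycles, and paths are lengthened and shortened, case by case, within and between segments.

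Our observation is that the first method already gives the exponential bounds, if one measures the \emph{coefficients} and \emph{moduli} of a Presburger formula and ignores its length. The relation ``some path of length $\ell$ leads from $(s,v)$ to $(s',v')$'' has a definition with three quantifiers and polynomial coefficients. A Sync operator adds at most five more quantifiers. Eliminating eight quantifiers keeps the coefficients polynomial, so it multiplies the modulus by an exponential factor that depends only on the number of states. The result is a periodic set of counter values, and such a set can be defined again with coefficients $\pm1$. Thus the coefficients do not accumulate from one operator to the next. No segments, slopes or normal forms for paths are needed.

The ingredients have precedents. The translation of the Sync operators follows~\cite[Section~4]{AAB23}. Lemma~\ref{lem:qe} is Cooper's elimination~\cite{Coo72}, with bookkeeping in the style of~\cite{RL78}, and restricted Presburger formulas were used for other logics over OCAs in~\cite{GMT09,To09}. Lemma~\ref{lem:hill} is the hill cutting of Valiant and Paterson~\cite{VP75}, and Lemma~\ref{lem:ctl} is a variant of~\cite[Theorem~1]{GL13}. Lemma~\ref{lem:path} also follows from the work of Atig et al.~\cite{ACH16} on Parikh images of OCAs, together with~\cite{KT10}. Our proof of it uses the removal and reinsertion of pumps, as in~\cite{Par66,ACH16}, and an exchange argument in the spirit of~\cite{ES06}. We prove all of these lemmas in full. The only results taken as given are Savitch's algorithm and the $\PSPACE$ lower bound for CTL.

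\section{Preliminaries}\label{sec:prelim}
We write $[i..j]$ for $\{i,\dots,j\}$ and $[i..j)$ for $\{i,\dots,j-1\}$.

\paragraph{One Counter Automata}
An OCA $\cA=\langle S,\Delta,L\rangle$ has a finite set $S$ of states, transitions $\Delta\subseteq S\times\{{=}0,{>}0\}\times\{-1,0,1\}\times S$, and a labeling $L:S\to 2^{AP}$. A transition $(s,\bowtie,e,s')$ leads from the \emph{configuration} $(s,v)\in S\times\bbN$ to $(s',v+e)$, provided that $v$ passes the test $\bowtie$ and $v+e\ge0$. A \emph{path} is a finite or infinite sequence of such steps, and its \emph{length} is the number of steps. Its configuration at position $x=0,1,\dots$ is denoted by $(s_x,v_x)$. A path with positive counter values remains a path when they are all shifted by a constant that keeps them positive.

Throughout, $\cA$ is an OCA with $n$ states in which, as in~\cite{AAB23}, every configuration has a successor.

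\paragraph{CTL+Sync}
Formulas are built from $\mathtt{true}$ and atomic propositions by $\neg$, $\wedge$ and the temporal operators $EX\psi_2$, $E\psi_1U\psi_2$, $A\psi_1U\psi_2$, $\psi_1\,UA\,\psi_2$ and $\psi_1\,UE\,\psi_2$. The \emph{depth} of a formula is the nesting depth of its temporal operators. Each formula defines a set of configurations, in the usual way for propositions and Boolean operators. If $\psi_1$ and $\psi_2$ define $X$ and $Y$, then the temporal operators define the following sets. All paths below start at $(s,v)$.
\begin{itemize}
\item $(s,v)\in\EX(Y)$ if some path of length $1$ ends in $Y$.
\item $(s,v)\in\EU(X,Y)$ if some finite path ends in $Y$ and is in $X$ at all earlier positions.
\item $(s,v)\in\AU(X,Y)$ if every infinite path has such a prefix.
\item $(s,v)\in\UA(X,Y)$ if there is $k\ge0$ such that every path of length $k$ ends in $Y$ and every shorter path ends in $X$.
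\item $(s,v)\in\UE(X,Y)$ if there is $k\ge0$ such that some path of length $k$ ends in $Y$ and, for every $j<k$, some path of length $k$ is in $X$ at position $j$ and ends in $Y$.\footnote{The first requirement is redundant for $k>0$, and only keeps $k=0$ from being a vacuous choice. The proofs work equally well without it.}
\end{itemize}
Let $\EG(X)$ be the set of configurations from which some infinite path stays in $X$. With a bar denoting complement, we have
\begin{equation}\label{eq:au}
\overline{\AU(X,Y)}=\EU(\overline Y,\overline X\cap\overline Y)\cup\EG(\overline Y).
\end{equation}
The \emph{model-checking problem} is to decide, given $\cA$, a formula $\varphi$ and a configuration $(s,v)$ with $v$ in binary, whether $(s,v)\models\varphi$.

\paragraph{Presburger Arithmetic}
Variables range over $\bbN$. A \emph{term} is an integer linear combination of variables plus an integer constant. For $a,p\ge1$, an \emph{$(a,p)$-formula} is a Boolean combination of any number of
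\begin{itemize}
\item inequalities $t\ge0$, where the term $t$ has coefficients at most $a$ and constant at most $ap$ in absolute value, and
\item congruences $t\equiv0\pmod p$, where $t$ is any term.
\end{itemize}
A congruence modulo a divisor of $p$ can be scaled to one modulo $p$. In particular, an $(a,p)$-formula can be viewed as an $(a',p')$-formula whenever $a\le a'$ and $p$ divides $p'$.

\begin{lemma}\label{lem:qe}
If $F(\vec x,y)$ is an $(a,p)$-formula, then $\exists y\,F$ and $\forall y\,F$ are equivalent to $(3a^2,\,a!\,p)$-formulas. Moreover, if $F(\vec x,y)$ has a solution $y$ for a given $\vec x$, then it has one with $y\le a\|\vec x\|_1+2ap$.
\end{lemma}
\begin{proof}
Add the conjunct $y\ge0$, so that $y$ may range over the integers. If $y$ is the least solution for $\vec x$, then $y-p$ is not a solution. The congruences do not distinguish $y$ from $y-p$, so some inequality $e'y+t'(\vec x)\ge0$ does. Hence $e'\ne0$ and $|e'y+t'(\vec x)|\le ap$. Solving for $y$ gives $y=t(\vec x)/e$, where $e\in[1..a]$ and $t$ is a term with coefficients at most $a$ and constant at most $2ap$ in absolute value.

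This proves the bound on $y$. It also shows that $\exists y\,F$ is equivalent to the disjunction, over the finitely many such pairs $(e,t)$, of
\[ t(\vec x)\equiv0\pmod e\ \wedge\ F(\vec x,\,t(\vec x)/e). \]
Multiply the atoms of $F(\vec x,t(\vec x)/e)$ by $e$. The inequalities then have coefficients at most $2a^2$ and constants at most $3a^2p$ in absolute value, and the moduli $e$ and $ep$ divide $a!\,p$. The claim for $\forall$ follows by negation.
\end{proof}

\section{Periodicity and Pumping over OCAs}\label{sec:pumping}
We start with the classical way to shorten a path that climbs high. In a finite path, an interval $[i..j]$ of positions is a \emph{hill of level $u$} if $v_i=v_j=u$ and the counter is at least $u$ throughout. It is an \emph{open hill of level $u$} if $v_i=u$, the counter is at least $u$ throughout, and $j$ is the last position.

\begin{lemma}\label{lem:hill}
Color the positions of a finite path with $c$ colors, so that the color determines the state. Suppose that the counter starts at a value at most $h$, where $h\ge1$, and reaches $h+c^2+c$. Then there are intervals $[i..j]\supseteq[i'..j']$, both hills or both open hills, of levels $u$ and $u'$ with $h\le u<u'$, such that $i,i'$ have the same color and $j,j'$ have the same color.
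\end{lemma}
\begin{proof}
Fix a position $x$ with $v_x=h+c^2+c$. For each level $u\in[h..v_x]$, consider the last position up to $x$ with counter $u$, and the first position from $x$ on with counter $u$. They delimit a hill of level $u$; if the second does not exist, the first starts an open hill. These intervals are nested. Label $u$ by the colors of the two positions, using an extra symbol when the second is missing. There are $c^2+c+1$ levels and $c(c+1)$ labels, so two levels have the same label.
\end{proof}

To \emph{cut} such a pair of hills is to delete the positions in $[i..i')$ and $[j'..j)$, and to lower the counter by $u'-u$ on what remains of $[i'..j']$. The lowered values are at least $u>0$, so the result is a shorter path from the same configuration. If the hills are not open, it also ends in the same configuration.

\subsection{Periodicity}
A set $X$ of configurations is \emph{$p$-periodic} if $(s,v)\in X\iff(s,v+p)\in X$ for all $s\in S$ and $v>p$. So a single number serves as both threshold and period. A $p$-periodic set is $p'$-periodic for every positive multiple $p'$ of $p$, and Boolean combinations of $p$-periodic sets are $p$-periodic.

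We first deal with the Until operators of CTL. By a \emph{witness} for $\EU(X,Y)$ or $\EG(X)$ we mean a path as in the definition of that set.

\begin{lemma}\label{lem:ctl}
If $X$ and $Y$ are $p$-periodic, then $\EU(X,Y)$ and $\EG(X)$ are $((n+2)!\,p)$-periodic.
\end{lemma}
\begin{proof}
Let $W$ be either set, let $W_u=\{s\mid(s,u)\in W\}$, and let $q=n!\,p$. Shifting by multiples of $p$ preserves membership in $X$ and $Y$, as long as the counter stays above $p$.

\emph{(i) If $u>(n+1)p$, then $W_u\subseteq W_{u+q}$.} Take a witness from $(s,u)$. If it stays above $p$, shift it up by $q$. Otherwise, consider its first visits to the counter values $u,u-p,\dots,u-np$, which all come before it reaches $p$. Two of these visits are in the same state, and the cycle between them lowers the counter by $jp$ for some $j\in[1..n]$. Starting from $(s,u+q)$ and taking this cycle $n!/j$ additional times, we rejoin the original witness without leaving $X$.

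\emph{(ii) If $u>p$ and $W_u=W_{u+q}$, then $W_v=W_{v+q}$ for all $v\ge u$.} Indeed, $(s,v)\in W$ if and only if it has a witness that stays above $u$, or a path that stays in $X$ and above $u$ until it ends in $W_u\times\{u\}$. Shifting by $q$ matches these paths with the corresponding ones for $v+q$ and $u+q$.

Let $u_0=(n+1)p+1$. By (i), $W_{u_0}\subseteq W_{u_0+q}\subseteq\dots\subseteq W_{u_0+(n+1)q}$. These are $n+2$ subsets of $S$, so two consecutive ones are equal. By (ii), $W_v=W_{v+q}$ for all $v>(n+1)p+nq$. Finally, $(n+2)!\,p$ is a multiple of $q$ and is at least $(n+1)p+nq$.
\end{proof}

For the algorithm we also need short witnesses.

\begin{lemma}\label{lem:short}
Let $X$ and $Y$ be $p$-periodic, let $(s,v)$ be a configuration, and let $c=np$, $h=v+p+1$ and $N=n(h+c^2+c)$. If $(s,v)\in\EU(X,Y)$, then it has a witness shorter than $N$. If some path of length $N$ from $(s,v)$ stays in $X$, then $(s,v)\in\EG(X)$.
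\end{lemma}
\begin{proof}
A finite path from $(s,v)$ of length at least $N$ either repeats a configuration or reaches $h+c^2+c$. In the latter case, apply Lemma~\ref{lem:hill} with the colors $(s_x,\,v_x\bmod p)$. We get hills, possibly open, whose levels exceed $p$ and differ by a multiple of $p$. A witness for $\EU(X,Y)$ is then shortened by deleting the loop or cutting the hills. A path in $X$ yields an infinite one by repeating forever the loop or the ascent from $i$ to $i'$.
\end{proof}

\subsection{Paths of a Given Length}
The Sync operators depend on the lengths of paths. Let $\Path_{s,s'}(v,\ell,v')$ state that $\cA$ has a path of length $\ell$ from $(s,v)$ to $(s',v')$. We fix the following constants, all polynomial in $n$; we have not tried to keep the degree small.
\[ m=n+2,\quad c=5m^3,\quad K=2c(c^2+c+1),\quad M=(4K)^3,\quad a=K+(K+1)^3MK. \]

\begin{lemma}\label{lem:path}
For all $s,s'\in S$, the relation $\Path_{s,s'}$ is defined by a formula $\exists y_1\exists y_2\exists y_3\,F$, where $F$ is an $(a,1)$-formula.
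\end{lemma}

The rest of this subsection proves Lemma~\ref{lem:path}. Give each transition of $\cA$ the \emph{weight} $(0,1,0)$, and add two states, for a total of $m$. The state $\mathit{in}$ has an incrementing loop of weight $(1,0,0)$, and the state $\mathit{out}$ has a decrementing loop of weight $(0,0,1)$. Moves of weight zero, which are enabled at every counter value and leave it unchanged, lead from $\mathit{in}$ to $s$ and from $s'$ to $\mathit{out}$. Call a path \emph{complete} if it goes from $(\mathit{in},0)$ to $(\mathit{out},0)$, and let $w(\rho)$ be the total weight of a path $\rho$. Then $\Path_{s,s'}$ is exactly the set of weights of complete paths.

\paragraph{Sites and pumps}
A \emph{site} of a path is a pair of positions $i\le j$ of one of two kinds. Either the counter is positive throughout $[i..j]$, and the site has \emph{type} $(s_i,s_j)$; or $i=j$ and $v_i=0$, and the site has type $(s_i,0)$. There are at most $2m^2$ types. A \emph{pump} is a pair $(\alpha,\beta)$ of possibly empty sequences of transitions, again of one of two kinds.
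\begin{itemize}
\item In a pump of type $(r,r')$, $\alpha$ and $\beta$ are cycles of ${>}0$-transitions on the states $r$ and $r'$, respectively. The counter updates along $\alpha\beta$ have nonnegative partial sums and total $0$.
\item In a pump of type $(r,0)$, $\alpha$ is a path from $(r,0)$ to $(r,0)$, and $\beta$ is empty.
\end{itemize}
The length and weight of a pump are those of $\alpha\beta$.

A pump can be \emph{inserted} at any site $(i,j)$ of its type, by placing $\alpha$ at $i$ and $\beta$ at $j$. A pump of the first kind only raises positive counter values and adds positions with positive values. A pump of the second kind changes no counter value, and adds positions only where the counter was zero. In both cases a complete path stays complete, and all the types that occurred in it still occur. The next lemma goes in the opposite direction.

\begin{lemma}\label{lem:remove}
For every complete path $\rho$ longer than $K$ there is a shorter complete path $\rho'$ such that every type occurring in $\rho$ occurs in $\rho'$, and $w(\rho)-w(\rho')$ is the weight of a pump of length at most $K$ whose type occurs in $\rho$.
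\end{lemma}
\begin{proof}
Choose one site of each type occurring in $\rho$, and mark its two positions. Color each position by its state and the number of marked positions strictly before it. This uses at most $m(4m^2+1)\le c$ colors. If $x<y$ have the same color, then $[x..y)$ contains no marked position.

Let $\sigma$ be a shortest hill of $\rho$ of length more than $K/2$; one exists because $\rho$ is itself a hill. Either $\sigma$ is a concatenation of two shorter hills, or it is a shorter hill with one step added at each end. So its length is at most $K$. Let $u$ be its level.

If two positions $x<y$ of $\sigma$ have the same color and the same counter value, delete $[x..y)$. Let $z\in[x..y]$ have the least counter value. The deleted loop, read cyclically from $z$, is a pump (with $\beta$ empty) of the type of the site $(z,z)$.

Otherwise, the counter takes more than $K/(2c)=c^2+c+1$ values in $\sigma$, so Lemma~\ref{lem:hill} applies to $\sigma$ with $h=u+1$. The hills it provides are not open, since $\sigma$ ends below $h$. Cut them. The deleted ascent from $i$ to $i'$ and descent from $j'$ to $j$ form a pump of the type of the site $(i,j)$.

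In both cases the pump is no longer than $\sigma$, and no marked position is deleted. Each remaining position keeps its state, and its counter is zero if and only if it was zero before. Hence all the chosen sites survive with their types.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:path}]
For a complete path $\rho_0$, let $G(\rho_0)\subseteq[0..K]^3$ be the set of weights of the pumps of length at most $K$ whose types occur in $\rho_0$. Repeated use of Lemma~\ref{lem:remove} reduces any complete path to a complete path $\rho_0$ of length at most $K$, in which the types of all the removed pumps occur. So the weight of the original path has the form
\begin{equation}\label{eq:linear}
w(\rho_0)+\sum_{g\in G(\rho_0)}\lambda_g\,g\qquad(\lambda_g\in\bbN).
\end{equation}
Conversely, inserting pumps into $\rho_0$ shows that every such vector is the weight of a complete path.

It remains to see that three large multipliers suffice. Any four vectors in $[0..K]^3$ have $(M+1)^4$ combinations with multipliers in $[0..M]$, and these take at most $(4KM+1)^3\le M(M+1)^3$ values. So the four vectors satisfy a nontrivial linear relation with multipliers in $[-M..M]$. Now represent a vector of the form~\eqref{eq:linear} with $(\lambda_g)_g$ lexicographically least. At most three of the $\lambda_g$ are at least $M$, since otherwise adding or subtracting such a relation would give a smaller representation.

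Absorb the summands with $\lambda_g<M$ into $w(\rho_0)$. This shows that $\Path_{s,s'}$ is a union of sets $b+\bbN g_1+\bbN g_2+\bbN g_3$, with $b\in[0..a]^3$ and $g_1,g_2,g_3\in[0..K]^3$, some possibly zero. Let $F$ be the disjunction of the corresponding equations $(v,\ell,v')=b+y_1g_1+y_2g_2+y_3g_3$.
\end{proof}

\section{The Sync Operators via Presburger Arithmetic}\label{sec:sync}
Let $a_0=a$ and $a_{i+1}=3a_i^2$, and put
\[ Q=a_8\cdot a_0!\,a_1!\cdots a_7!. \]
Since $a_8\le(3a)^{256}$ is polynomial in $n$, we have $Q\le2^{\poly(n)}$, and $Q$ is computable in time polynomial in $n$. Note also that $(n+2)!$ divides $Q$.

\begin{lemma}\label{lem:sync}
If $X$ and $Y$ are $p$-periodic, then $\EX(Y)$, $\UA(X,Y)$ and $\UE(X,Y)$ are $Qp$-periodic. Moreover, if $(s,v)$ belongs to $\UA(X,Y)$ or $\UE(X,Y)$, then the $k$ in the definition can be chosen to be at most $Q(v+p)$.
\end{lemma}
\begin{proof}
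For a $p$-periodic set $Z$ and a state $s$, the condition $(s,v)\in Z$ is a Boolean combination of inequalities $v\le b$ with $b\in[0..p]$ and congruences modulo $p$. It is therefore a $(1,p)$-formula, which we denote by $Z_s(v)$. The formula
\[ \End_{s,Z}(v,k)\ :=\ \bigvee_{s'\in S}\exists v'\,\bigl(\Path_{s,s'}(v,k,v')\wedge Z_{s'}(v')\bigr) \]
says that some path of length $k$ from $(s,v)$ ends in $Z$. Membership of $(s,v)$ in each of the three sets is expressed by $\exists k\,\Phi(v,k)$, where $\Phi$ is as follows.
\begin{align*}
\EX:\quad & k=1\ \wedge\ \End_{s,Y}(v,k)\\
\UA:\quad & \neg\End_{s,\overline Y}(v,k)\ \wedge\ \forall j<k\ \ \neg\End_{s,\overline X}(v,j)\\
\UE:\quad & \End_{s,Y}(v,k)\ \wedge\ \forall j<k\ \exists j'\,\exists v'\,\Bigl(j+j'=k\ \wedge\\
&\qquad\quad \bigvee_{s'\in S}\bigl(\Path_{s,s'}(v,j,v')\wedge X_{s'}(v')\wedge\End_{s',Y}(v',j')\bigr)\Bigr)
\end{align*}
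By Lemma~\ref{lem:path}, $\End$ is built from $(a,p)$-formulas with quantifier depth $4$, and so $\Phi$ is built from them with quantifier depth at most $7$.

Let $p_0=p$ and $p_{i+1}=a_i!\,p_i$, so that $a_8p_8=Qp$. Eliminating quantifiers from the inside out by Lemma~\ref{lem:qe}, we find that $\Phi$ is equivalent to an $(a_7,p_7)$-formula, and $\exists k\,\Phi$ to an $(a_8,p_8)$-formula in the single variable $v$. For $v>a_8p_8$, the inequalities of the latter have constant truth values, and its congruences have period $p_8$. Hence the set is $Qp$-periodic. Lemma~\ref{lem:qe} also provides $k\le a_7v+2a_7p_7\le Q(v+p)$.
\end{proof}

\section{Model Checking CTL+Sync}\label{sec:mc}
We now put the operators together. The first theorem is the periodicity theorem of~\cite[Section~5]{AAB23}, extended from CTL+UA to the full logic.

\begin{theorem}\label{thm:periodicity}
Over an OCA with $n$ states, every CTL+Sync formula of depth at most $d$ defines a $Q^d$-periodic set. Thus $Q^d\le2^{d\cdot\poly(n)}$ is both a threshold and a period for the formula.
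\end{theorem}
\begin{proof}
We use induction on the formula. Atomic propositions and $\mathtt{true}$ define $1$-periodic sets, and Boolean operators preserve $Q^d$-periodicity. A temporal operator turns $Q^{d-1}$-periodic sets into a $Q^d$-periodic one. For $\EX$, $\UA$ and $\UE$ this is Lemma~\ref{lem:sync}. For $\EU$ and $\AU$ it follows from Lemma~\ref{lem:ctl} and~\eqref{eq:au}, since $(n+2)!$ divides $Q$.
\end{proof}

The algorithm explores paths of $\cA$ directly, and never constructs a Presburger formula.

\begin{theorem}\label{thm:main}
Model checking CTL+Sync over OCAs is $\PSPACE$-complete. In particular, it is decidable, and model checking CTL+UA is in $\mathsf{EXP}^{\mathsf{NEXP}}$.
\end{theorem}
\begin{proof}
The problem is $\PSPACE$-hard already for CTL~\cite{GL13}. For the upper bound, let the input formula $\varphi$ have depth $d$, and compute $p=Q^d$, which has polynomially many bits. By Theorem~\ref{thm:periodicity}, all subformulas of $\varphi$ define $p$-periodic sets.

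We decide $(s,v)\models\psi$ for subformulas $\psi$ recursively. If $v>2p$, we first replace it by the number in $[p+1..2p]$ that is congruent to it modulo $p$. Propositions and Boolean operators are immediate. Suppose that $\psi$ applies a temporal operator to subformulas that define $X$ and $Y$, so that membership in $X$ and $Y$ can be tested by recursive calls.

By Lemmas~\ref{lem:short} and~\ref{lem:sync} and by~\eqref{eq:au}, only paths up to some length $N$ matter, where $N$ is polynomial in $n$, $Q$ and $p$, and so has polynomially many bits. We can therefore evaluate $\psi$ by looping over $j\le k\le N$ and asking questions of one kind: is there a path of length $k$ from $(s,v)$ whose configurations lie in prescribed sets? The set prescribed for a position is a Boolean combination of $X$ and $Y$, and depends only on whether the position is $j$, $k$ or neither.

This is a reachability question in a graph whose vertices consist of a position in $[0..N]$ and a configuration with counter at most $2p+N$. A vertex has polynomially many bits, and edges are tested by recursive calls. Savitch's algorithm~\cite{Sav70} decides reachability among $V$ vertices in space $O(\log^2V)$, plus the space of one edge test. Hence each level of our recursion adds a fixed polynomial amount of space, and there are at most $|\varphi|$ levels.
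\end{proof}

\begin{remark}[Fixed parameters]
For a fixed OCA and CTL+UA formulas of fixed depth, a $\mathsf{P}^{\mathsf{NP}}$ bound is given in~\cite{AAB23}. In that setting our $p$ and $N$ are constants. Labeling the configurations with counter at most $2p$ by subformulas, bottom-up, then takes polynomial time, for all of CTL+Sync.
\end{remark}

\end{document}
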